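\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks = true]{hyperref}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ninf}[1]{\left\|{#1}\right\|_{\infty}}
\newcommand{\nhol}[1]{\left\|{#1}\right\|_{\alpha,\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pen}{\mathop{\rm pen}\nolimits}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{^{\star}}
\newcommand{\1}{\mathbf{1}}

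\begin{document}

\title{A short proof of the one-dimensional rate for single-index density estimation in sup-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maillard introduced a model-based density estimator for the sup-norm loss and showed that it attains the one-dimensional rate in the single-index model. We give a short proof of this theorem, for the same estimator and with leading constant $32$ in place of $100$. The main step is a four-point identity. It bounds the sup-norm of a difference of two single-index functions by four times its largest normalized integral over a flat box, whatever the two indices are. We also prove the underlying oracle inequalities, for one model and for model selection, from a single exponential moment bound.
\end{abstract}

\section{Introduction}

A minimum distance estimator selects the element of a model whose integrals over some test sets best match the empirical frequencies. For the $L^1$ loss, the method goes back to \citet{Yatracos1985} and was developed by \citet{Devroye2001}. \citet{Baraud2021} extended it to many other losses. \citet{Maillard2025} adapted it to the sup-norm, using semi-norms $|\cdot|_h$ which measure averages over sets of volume about $h$ or more. The analysis of his estimator has a statistical part, which bounds the error in $|\cdot|_h$, and a geometric part, which converts that bound into one in sup-norm.

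The geometric part is delicate in the single-index model of \citet{SamTsyb2007}, where the density is a Gaussian times an unknown function of an unknown linear form. Two candidates may have different indices, so their difference need not be a single-index function. For unions of models of this kind, \citet[Section 4.2]{Maillard2025} proposes to project onto each submodel and to show that $|\cdot|_h$ controls the distance to that submodel. His Theorem 3 gives the one-dimensional rate in the single-index model, which had been an open problem.

In this article, we prove that theorem by a direct argument. After division by the Gaussian, the difference of two candidates is a sum of two ridge functions. Its alternating sum over the vertices of a suitable parallelogram therefore vanishes. Averaging this identity bounds the sup-norm by integrals over flat boxes of \emph{fixed} size, and Markov's polynomial inequality lets us thicken these boxes in the one remaining direction. The angle between the indices never appears. The statistical part needs only symmetrization and Sauer's lemma, without peeling, chaining or a concentration inequality for suprema. It yields Maillard's two general oracle inequalities (his Theorems 1 and 4) as well.

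The four-point identity is classical for ridge functions \citep{Diliberto1951,Pinkus2015}. Its averaged form is close to the commuting kernels of \citet{GoldLep2009} in the white noise model; see also \citet{LepSerd2014} for single-index regression. Our contribution is to make it work with Gaussian weights on all of $\R^d$, against an arbitrary spline, and with an absolute constant. Our deviation bound is a variant of the relative Vapnik--Chervonenkis inequality \citep{Anthony1993}. Its proof applies Jensen's inequality to the normalized deviation, as \citet{Portier2026} does for i.i.d.\ data. No result of \citet{Maillard2025} is used. His detailed proofs are in a supplement that we have not seen, so our comparison is with the strategy described in his article.

Section \ref{sec-setting} fixes the notation. Section \ref{sec-one} treats a general model, Section \ref{sec-si} the single-index model, and Section \ref{sec-ms} model selection. The proofs that are not given in the text are in Appendix \ref{sec-proofs}.

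\section{Framework and notation}\label{sec-setting}

\subsection{Observations}
Let $\mu$ be a $\sigma$-finite measure and $\ninf{\cdot}$ the norm of $L_\infty(\mu)$. We observe $n\geq 2$ independent variables $X_1,\ldots,X_n$ with bounded densities $p_1\et,\ldots,p_n\et$, and we estimate $p\et=\frac1n\sum_i p_i\et$. The empirical measure is $P_n$. A function $q$ is identified with the measure $Q=q\,d\mu$.

\subsection{Semi-norms and models}
Fix a class $\cC$ of measurable sets with VC dimension $V<\infty$, and put
\[
\Phi=\sum_{j=0}^{V\wedge n}\binom nj,\qquad \Gamma=\log\lceil\log_2 n\rceil+\log(2\Phi).
\]
For $h>0$, let
\[
|Q|_h=\sup_{C\in\cC}\frac{|Q(C)|}{\mu(C)+h},\qquad Z(h)=|P_n-P\et|_h .
\]
Note that $|q|_h\leq\ninf q$. A \emph{model} is a countable set $m\subset L_1(\mu)\cap L_\infty(\mu)$, and $\kappa_m(h)$ is the infimum of $|p-q|_h/\ninf{p-q}$ over distinct $p,q\in m$.

As usual, random suprema over $\cC$ are taken to be measurable. For a given model and a given $h$, as in Section \ref{sec-si}, no assumption is needed: the random suprema can be restricted to the countably many test sets defined below.

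\section{Estimation within one model}\label{sec-one}

We first recall Maillard's estimator.

\begin{df}\label{df-hun}
To each pair $p,q\in m$, attach a set $C=C_h(p,q)\in\cC$. Let $\eps=\eps_m(h,C_h)\in[0,1]$ be the least number such that, for all pairs,
\[
\frac{|(P-Q)(C)|}{\mu(C)+h}\geq(1-\eps)|p-q|_h .
\]
With $\tau\in\{-1,1\}$ the sign of $(P-Q)(C)$, set
\[
T^{(h)}(p,q)=\tau\,\frac{P(C)-P_n(C)}{\mu(C)+h}.
\]
A \emph{hun-estimator} with tolerance $\delta>0$ is a random $\hat p\in m$ which minimizes $p\mapsto\sup_{q\in m}T^{(h)}(p,q)$ up to $\delta$.
\end{df}

Writing $P-P_n$ as $(P-Q)+(Q-P\et)+(P\et-P_n)$, or as $(P-P\et)+(P\et-P_n)$, gives
\begin{equation}\label{eq-T}
(1-\eps)|p-q|_h-|q-p\et|_h-Z(h)\;\leq\; T^{(h)}(p,q)\;\leq\;|p-p\et|_h+Z(h).
\end{equation}
The usual minimum distance argument, which is Proposition 1 in \citet{Maillard2025}, now takes one line.

\begin{prop}\label{prop-md}
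For every $\bar p\in m$,
\[
(1-\eps)|\hat p-\bar p|_h\leq 2|\bar p-p\et|_h+2Z(h)+\delta .
\]
\end{prop}

\begin{proof}
Apply \eqref{eq-T} to both sides of $T^{(h)}(\hat p,\bar p)\leq\sup_q T^{(h)}(\bar p,q)+\delta$.
\end{proof}

One random variable controls $Z(h)$ for all $h$. With the convention $0/0=0$, let
\[
U=n\sup_{C\in\cC}\frac{(P_n(C)-P\et(C))^2}{P_n(C)+P\et(C)} .
\]

\begin{prop}\label{prop-U}
We have $\E e^{U/4}\leq e^{2\Gamma}$. Hence $\E U\leq8\Gamma$, and for $x>0$ the event $\{U\leq 8(\Gamma+x)\}$ has probability at least $1-e^{-x}$. Moreover, for all $h>0$,
\begin{equation}\label{eq-Z}
Z(h)\leq\sqrt{\frac{2\,(|p\et|_h\wedge|P_n|_h)\,U}{nh}}+\frac{U}{nh}.
\end{equation}
\end{prop}

The two propositions give Theorem 1 of \citet{Maillard2025}, with $14$ in place of $58$ and $e^{-x}$ in place of $2e^{-x}$.

\begin{thm}\label{thm-one}
Let $x>0$ and
\[
R(h)=\max\left(14\sqrt{\frac{|p\et|_h(\Gamma+x)}{nh}},\;40\,\frac{\Gamma+x}{nh}\right).
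\]
With probability at least $1-e^{-x}$, for all models $m$, all $h>0$ and all $\bar p\in m$,
\begin{align*}
(1-\eps)|\hat p-\bar p|_h&\leq2|\bar p-p\et|_h+\delta+R(h),\\
(1-\eps)\kappa_m(h)\ninf{\hat p-p\et}&\leq\left[2+(1-\eps)\kappa_m(h)\right]\inf_{p\in m}\ninf{p-p\et}+\delta+R(h).
\end{align*}
\end{thm}

\begin{proof}
Put $t=(\Gamma+x)/(nh)$ and $s=\sqrt{|p\et|_h\,t}$. When $U\leq8(\Gamma+x)$, \eqref{eq-Z} gives $Z(h)\leq4s+8t$. This is at most $20t$ if $s\leq3t$, and at most $7s$ otherwise. So Proposition \ref{prop-md} gives the first inequality. The second follows from
$\kappa_m(h)\ninf{\hat p-p\et}\leq|\hat p-\bar p|_h+\kappa_m(h)\ninf{\bar p-p\et}$.
\end{proof}

\section{Dimension reduction in the single-index model}\label{sec-si}

\subsection{The model and the rate}
Let $\mu$ be the Lebesgue measure on $\R^d$, $d\geq2$. Fix $\alpha,L>0$ and an integer $r\geq\alpha$. The letter $K$ denotes constants which depend only on $\alpha,r,d$ and may change from one occurrence to the next.

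For $f:\R\to\R$ and a unit vector $\theta$, write
\[
f_\theta(x)=f(\ip\theta x)\,G_\theta(x),\qquad
G_\theta(x)=e^{(\ip\theta x^2-\norm x^2)/2}=e^{-\mathrm{dist}(x,\R\theta)^2/2}.
\]
The weight $G_\theta$ is $1$-Lipschitz, takes values in $(0,1]$, and equals $1$ on the axis $\R\theta$. In particular, $\ninf{f_\theta}=\ninf f$ for continuous $f$.

Let $k=\lceil\alpha\rceil-1$, and let $\nhol f$ be the maximum of $\ninf f,\ldots,\|f^{(k)}\|_\infty$ and of the H\"older semi-norm of order $\alpha-k$ of $f^{(k)}$. The single-index class is
\[
\cF_{\alpha,L}=\{f_\theta:\ \nhol f\leq L,\ \norm\theta=1\}.
\]
Its elements are not required to be densities, or even integrable.

Set
\[
h_0=\left(\frac{\log n}{Ln}\right)^{\frac1{2\alpha+1}} .
\]
Let $\cS$ be the space of compactly supported $C^{r-1}$ functions which are polynomials of degree at most $r$ on each \emph{cell} $[ih_0,(i+1)h_0]$, $i\in\Z$. The model $m$ is any countable subset of $\{g_\eta:g\in\cS,\norm\eta=1\}$ which is dense in that set for the sup-norm. The class $\cC$ consists of the \emph{triangular prisms}: products, in some orthonormal basis, of a triangle and $d-2$ bounded intervals.

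\begin{rem}
\citet{Maillard2025} takes $\eta$ in a countable dense set and $g$ with rational coefficients. This is such a model, since $\eta\mapsto g_\eta$ is continuous in sup-norm for $g\in\cS$. We take the indices to be unit vectors, as in his Example 1. We read the rationality condition in the variable $t/h_0$, since otherwise only the zero spline would remain when $h_0$ is irrational.
\end{rem}

The next statement is Theorem 3 of \citet{Maillard2025}, with $32$ in place of $100$.

\begin{thm}\label{thm-si}
There are constants $c_1,c_2,c_3>0$, depending only on $\alpha,r,d$, with the following property. If $h=c_1h_0$, $\eps_m(h,C_h)\leq\frac1{97}$ and $\delta\leq Lh_0^\alpha$, then the hun-estimator on $m$ satisfies
\begin{align*}
\E\ninf{\hat p-p\et}\leq{}&32\inf_{p\in\cF_{\alpha,L}}\ninf{p-p\et}
+c_2L^{\frac{\alpha+1}{2\alpha+1}}\left(\frac{\log n}n\right)^{\frac\alpha{2\alpha+1}}\\
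&+c_3L^{\frac1{2\alpha+1}}\left(\frac{\log n}n\right)^{\frac{2\alpha}{2\alpha+1}}.
\end{align*}
\end{thm}

The last two terms are $c_2Lh_0^\alpha$ and $c_3Lh_0^{2\alpha}$. Given Section \ref{sec-one}, the task is to compare $\ninf w$ with $|w|_h$ for $w=f_\theta-g_\eta$.

\subsection{The four-point argument}
Let $\sigma=1/(4\sqrt{d-1})$. A \emph{plate} is a $(d-1)$-dimensional rectangular box in $\R^d$ with sides of length at most $\sigma$. Integrals over plates are taken with respect to surface measure. The following lemma needs no smoothness.

\begin{lem}\label{lem-plate}
Let $f,g$ be bounded and continuous, let $\theta,\eta$ be unit vectors, and let $w=f_\theta-g_\eta$. Then
\[
\ninf w\leq4S,\qquad\text{where } S=\sup_\Pi\ \sigma^{1-d}\left|\int_\Pi w\right|
\]
and $\Pi$ ranges over the plates orthogonal to $\theta$ or to $\eta$.
\end{lem}

\begin{proof}
Fix $x\in\R^d$. Let $A\subset\theta^\perp$ be a $(d-1)$-dimensional cube of side $\sigma$ with a vertex at $0$, such that one edge issuing from $0$ has the direction of $\ip\theta x\theta-x$. If this vector is zero, any edge direction will do. If $a_1\in[0,\sigma]$ is the coordinate of $a\in A$ along that edge, then $\ip xa=-a_1\,\mathrm{dist}(x,\R\theta)$. Thus $e^{\ip xa}\leq1$ on $A$, and the sets $\{a\in A:e^{\ip xa}\geq s\}$, $0<s<1$, are plates. Integrating over $s$ gives
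\begin{equation}\label{eq-layer}
\sigma^{1-d}\left|\int_Ae^{\ip xa}\,w(y+a)\,da\right|\leq S\qquad\text{for all }y\in\R^d .
\end{equation}
Define $B\subset\eta^\perp$ in the same way, so that \eqref{eq-layer} holds for $B$ too.

The function $W(y)=e^{\norm y^2/2}w(y)$ is a function of $\ip\theta y$ minus a function of $\ip\eta y$. Hence, for $a\in A$ and $b\in B$,
\[
W(x)=W(x+a)+W(x+b)-W(x+a+b).
\]
With $\lambda(z)=e^{\norm z^2/2}$, this reads
\begin{align*}
w(x)={}&\lambda(a)\,e^{\ip xa}w(x+a)+\lambda(b)\,e^{\ip xb}w(x+b)\\
&-\lambda(a+b)\,e^{\ip xa}e^{\ip xb}w(x+a+b).
\end{align*}
Since $\norm a,\norm b\leq\frac14$, replacing the three factors $\lambda$ by $1$ changes the right-hand side by at most
\[
\left[2(e^{1/32}-1)+(e^{1/8}-1)\right]\ninf w\leq\tfrac14\ninf w .
\]
Make this replacement and average over $(a,b)\in A\times B$. By \eqref{eq-layer}, each of the three terms has an average of absolute value at most $S$. For the third, integrate first over $a$ with $y=x+b$, then use $e^{\ip xb}\leq1$. So $|w(x)|\leq3S+\frac14\ninf w$, and we take the supremum over $x$.
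\end{proof}

Plates have zero volume, so we must thicken them. This is possible because $w$ is nearly constant at scales well below $h_0$, even though the spline $g$ is subject to no norm constraint.

\begin{lem}\label{lem-osc}
Let $w=f_\theta-g_\eta$ with $\nhol f\leq L$ and $g\in\cS$. Assume that $h_0\leq1$ or $\theta=\eta$. For $0<\beta\leq1$, $\nu\in\{\theta,\eta\}$, $x\in\R^d$ and $0\leq t\leq\beta h_0$,
\[
|w(x+t\nu)-w(x)|\leq7r^2\beta\ninf w+KLh_0^\alpha .
\]
\end{lem}

The two lemmas give the required comparison.

\begin{prop}\label{prop-comp}
Let $\beta=1/(168r^2)$, $c_1=\sigma^{d-1}\beta/8$ and $h=c_1h_0$. For every $w=f_\theta-g_\eta$ with $\nhol f\leq L$ and $g\in\cS$,
\[
\ninf w\leq6|w|_h+KLh_0^\alpha .
\]
\end{prop}

\begin{proof}
If $h_0>1$, replacing $f_\theta$ by $0=0_\eta$ changes $\ninf w$ and $|w|_h$ by at most $L\leq Lh_0^\alpha$. So we may assume that $h_0\leq1$ or $\theta=\eta$.

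Let $\Pi$ be a plate orthogonal to $\nu\in\{\theta,\eta\}$. The box $\Pi'=\Pi+[0,\beta h_0]\nu$ has volume at most $\sigma^{d-1}\beta h_0=8h$. Up to a null set, it is a disjoint union of two triangular prisms, so $|\int_{\Pi'}w|\leq10h|w|_h$. By Lemma \ref{lem-osc},
\[
\left|\beta h_0\int_\Pi w-\int_{\Pi'}w\right|\leq8h\left(\tfrac1{24}\ninf w+KLh_0^\alpha\right).
\]
Dividing by $8h$ gives $S\leq\frac54|w|_h+\frac1{24}\ninf w+KLh_0^\alpha$. Lemma \ref{lem-plate} then yields $\frac56\ninf w\leq5|w|_h+KLh_0^\alpha$.
\end{proof}

Theorem \ref{thm-si} follows from Propositions \ref{prop-md}, \ref{prop-U} and \ref{prop-comp} and standard spline approximation; see Appendix \ref{app-si}. The same proof applies when $\cC$ is the class of rectangular boxes of all orientations.

\section{Selection among models}\label{sec-ms}

This section is not needed for Theorem \ref{thm-si}. We return to the general setting and recall the selection rule of \citet[Section 5.1]{Maillard2025}. Let $\cM$ be a countable collection of models with union $\gM$, and let $(h_m)_{m\in\cM}$ be positive numbers. For $a>0$, put $\Gamma_h=\Gamma+a\max(0,-\log h)$ and
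\[
\pen_a(h)=29\sqrt{\frac43}\sqrt{\frac{|P_n|_h\Gamma_h}{nh}}+29^2\sqrt{\frac43}\,\frac{\Gamma_h}{nh}.
\]

\begin{df}
For $p\in\gM$, let $h_p=\sup\{h_m:p\in m\in\cM\}$, which must be finite for the tests to be defined. A \emph{moshun-estimator} is a random $\hat p\in\gM$ which minimizes, up to $\delta$,
\[
T_\cM(p)=\sup_{q\in\gM}\left\{T^{(h_p\wedge h_q)}(p,q)-\pen_a(h_q)\right\}+\pen_a(h_p).
\]
\end{df}

The next result is Theorem 4 of \citet{Maillard2025}, with a smaller remainder and a smaller failure probability.

\begin{thm}\label{thm-ms}
Assume that $\kappa_*=\inf_{m,m'\in\cM}\kappa_{m\cup m'}(h_m\wedge h_{m'})>0$ and that $\sup_{h>0}\eps_\gM(h,C_h)\leq\eps<1$. For $y\geq e$, with probability at least $1-y^{-a}$,
\begin{align*}
(1-\eps)\kappa_*\ninf{\hat p-p\et}\leq{}&\inf_{m\in\cM}\left\{\left[2+(1-\eps)\kappa_*\right]\inf_{p\in m}\ninf{p-p\et}+4\pen_a(h_m)\right\}\\
&+8y\sqrt{\frac a{2en}}+\frac{16ay}{en}+\delta .
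\end{align*}
\end{thm}

\appendix
\section{Proofs}\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-U}}
On $\R_+^2$, the function
\[
\varphi(s,t)=\frac{(s-t)^2}{s+t}=\sup_{\lambda\in\R}\left\{2\lambda(s-t)-\lambda^2(s+t)\right\}
\]
is convex. Let $(X_i')$ be an independent copy of $(X_i)$, and let $N_C,N_C'$ count the points of the two samples in $C$. Then $U=\sup_C\varphi(N_C,\E N_C')$, and Jensen's inequality gives
\[
\E e^{U/4}\leq\E\sup_Ce^{\varphi(N_C,N_C')/4}.
\]
Exchanging $X_i$ and $X_i'$ for any set of indices $i$ preserves the joint law and the sums $N_C+N_C'$. So, with independent uniform signs $\zeta_i$, the right-hand side equals
\[
\E\sup_Ce^{\xi_C^2/4},\qquad
\xi_C=\frac{\sum_i\zeta_i\left(\1_C(X_i)-\1_C(X_i')\right)}{\sqrt{N_C+N_C'}} .
\]
Condition on both samples. By Sauer's lemma, $\cC$ has at most $\Phi$ traces on each, so there are at most $\Phi^2$ distinct variables $\xi_C$. Each is a combination of the $\zeta_i$ whose squared coefficients sum to at most $1$. Hence $\E_\zeta e^{\lambda\xi_C}\leq e^{\lambda^2/2}$ for all $\lambda$. With an independent standard Gaussian $Y$,
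\[
\E_\zeta e^{\xi_C^2/4}=\E_Y\E_\zeta e^{Y\xi_C/\sqrt2}\leq\E e^{Y^2/4}=\sqrt2 .
\]
Bounding the supremum by the sum gives $\E e^{U/4}\leq\sqrt2\,\Phi^2\leq e^{2\Gamma}$. The bounds on the mean and tail of $U$ follow from Jensen's and Markov's inequalities.

Finally, let $\Delta=|P_n(C)-P\et(C)|$ and $s=P_n(C)\wedge P\et(C)$. Then $\Delta^2\leq(2s+\Delta)U/n$, so $\Delta\leq\sqrt{2sU/n}+U/n$. Use $s\leq(|p\et|_h\wedge|P_n|_h)(\mu(C)+h)$ and divide by $\mu(C)+h\geq h$ to get \eqref{eq-Z}. \qed

\subsection{Classical tools}
We use four standard facts; see \citet{DeVore1993} for the last two.
\begin{itemize}
\item[(a)] \emph{Taylor's formula.} On an interval of length $\ell$, a function $\psi$ is uniformly within $\nhol\psi\ell^\alpha$ of a polynomial of degree at most $r$.
\item[(b)] \emph{Leibniz's rule.} We have $\nhol{\psi_1\psi_2}\leq K\nhol{\psi_1}\nhol{\psi_2}$. Along a line parametrized at unit speed, $f_\theta$ has the form $f(a+bt)\,c\,e^{-(a'+b't)^2/2}$ with $|b|,|b'|,c\leq1$. So its restriction to any line has norm $\nhol\cdot$ at most $K\nhol f$.
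\item[(c)] \emph{Markov's polynomial inequality.} A polynomial of degree at most $r$ which is bounded by $M$ on an interval of length $\ell$ is $(2r^2M/\ell)$-Lipschitz there.
\item[(d)] \emph{Quasi-interpolation} \citep[see also][]{deBoor1968}. There is a linear map $J$ from continuous functions to $C^{r-1}$ splines of degree at most $r$ with knots $h_0\Z$ which reproduces polynomials of degree at most $r$ and satisfies $|J\psi(t)|\leq K\sup_{|s-t|\leq(r+1)h_0}|\psi(s)|$. If $\psi$ has compact support, then $J\psi\in\cS$ and, by (a), $\ninf{\psi-J\psi}\leq K\nhol\psi h_0^\alpha$.
\end{itemize}

\subsection{Proof of Lemma \ref{lem-osc}}
We begin in dimension one. Let $u=\psi-\gamma$ with $\nhol\psi\leq KL$ and $\gamma\in\cS$. By (a), on each closed cell $u$ is within $KLh_0^\alpha$ of a polynomial of degree at most $r$, which is then bounded on the cell by $\ninf u+KLh_0^\alpha$. An interval of length at most $h_0$ splits into at most two pieces, each inside a closed cell. Applying (c) on each piece gives
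\begin{equation}\label{eq-1d}
|u(s)-u(s')|\leq2r^2\beta\ninf u+KLh_0^\alpha\qquad\text{for }|s-s'|\leq\beta h_0 .
\end{equation}

Now restrict $w$ to the axis $\R\eta$. Put $\psi(s)=f_\theta(s\eta)$ and $u(s)=w(s\eta)=\psi(s)-g(s)$. Then $\nhol\psi\leq KL$ by (b), $\ninf u\leq\ninf w$, and
\[
w=u_\eta+v,\qquad v=f_\theta-\psi_\eta .
\]
We have $\ninf v\leq2\ninf w$. By (b), the restriction of $v$ to any line has norm $\nhol\cdot$ at most $KL$. So \eqref{eq-1d} with $\gamma=0$ gives
\[
|v(x+t\nu)-v(x)|\leq4r^2\beta\ninf w+KLh_0^\alpha .
\]
Next, $|G_\eta(x+t\nu)-G_\eta(x)|\leq\beta$, because this increment is at most $t\leq\beta$ if $h_0\leq1$, and is zero if $\nu=\eta$. So \eqref{eq-1d} with $\gamma=g$ gives
\[
|u_\eta(x+t\nu)-u_\eta(x)|\leq(2r^2+1)\beta\ninf w+KLh_0^\alpha .
\]
Adding the two bounds proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm-si}}\label{app-si}
Take $c_1$ from Proposition \ref{prop-comp}. Fix $f_\theta\in\cF_{\alpha,L}$ and let $D=\ninf{f_\theta-p\et}$.

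\emph{Approximation.} We have $\limsup_{|t|\to\infty}|f(t)|\leq D$. Otherwise, since $f_\theta$ is uniformly continuous, there would be $c>0$ and infinitely many disjoint balls of equal radius on which $|f_\theta|\geq D+c$. On these balls $p\et\geq c$ almost everywhere, which is impossible for a density.

Fix a smooth, compactly supported $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$. For large $N$, the function $\psi=f\,\chi(\cdot/N)$ satisfies $\ninf{\psi-f}\leq D+Lh_0^\alpha$, and $\nhol\psi\leq KL$ by (b). By (d) and the density of $m$, there is $\bar p\in m$ with
\[
\ninf{\bar p-f_\theta}\leq D+KLh_0^\alpha,\qquad\text{hence}\qquad\ninf{\bar p-p\et}\leq2D+KLh_0^\alpha .
\]

\emph{Comparison.} Apply Proposition \ref{prop-comp} to $w=f_\theta-\hat p$, and then Proposition \ref{prop-md}:
\begin{align*}
\ninf{\hat p-p\et}&\leq D+6|\hat p-f_\theta|_h+KLh_0^\alpha\\
&\leq7D+6|\hat p-\bar p|_h+KLh_0^\alpha\\
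&\leq7D+6\cdot\tfrac{97}{96}\left(4D+2Z(h)\right)+KLh_0^\alpha\\
&\leq31.25\,D+13\,Z(h)+KLh_0^\alpha .
\end{align*}

\emph{Expectation.} A triangular prism is an intersection of $2d-1$ half-spaces, so $V$ is bounded in terms of $d$ and $\Gamma\leq K\log n$. By the choice of $h_0$,
\[
s:=\frac\Gamma{nh}\leq K\frac{\log n}{nh_0}=KLh_0^{2\alpha}.
\]
Since $|p\et|_h\leq L+D$, Proposition \ref{prop-U} and Jensen's inequality give
\[
\E Z(h)\leq4\sqrt{(L+D)s}+8s\leq4\sqrt{Ls}+\frac D{20}+88s\leq\frac D{20}+KLh_0^\alpha+KLh_0^{2\alpha}.
\]
Therefore $\E\ninf{\hat p-p\et}\leq32D+KLh_0^\alpha+KLh_0^{2\alpha}$. It remains to take the infimum over $f_\theta\in\cF_{\alpha,L}$. \qed

\subsection{Proof of Theorem \ref{thm-ms}}
Work on the event $\{U\leq8(\Gamma+a\log y)\}$, which has probability at least $1-y^{-a}$. For every $h>0$,
\[
\Gamma+a\log y\leq\Gamma_h+a\log_+(yh),\qquad
\log_+(yh)\leq\min\left(\frac{yh}e,\frac{y^2h^2}{2e}\right),\qquad|P_n|_h\leq\frac1h .
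\]
Inserting these bounds in \eqref{eq-Z} gives
\[
Z(h)\leq\pen_a(h)+\rho,\qquad\rho=4y\sqrt{\frac a{2en}}+\frac{8ay}{en}.
\]
In particular, $Z(h_p\wedge h_q)\leq\pen_a(h_p)+\pen_a(h_q)+\rho$ for all $p,q\in\gM$.

Fix $m\in\cM$ and $\bar p\in m$. Let $D=\ninf{\bar p-p\et}$ and $h=h_{\hat p}\wedge h_{\bar p}$. The two halves of \eqref{eq-T} give
\begin{align*}
T_\cM(\bar p)&\leq D+2\pen_a(h_{\bar p})+\rho,\\
T_\cM(\hat p)&\geq(1-\eps)|\hat p-\bar p|_h-D-2\pen_a(h_{\bar p})-\rho,
\end{align*}
where the second line uses $q=\bar p$ in the supremum. As $\pen_a$ is non-increasing and $h_{\bar p}\geq h_m$,
\[
(1-\eps)|\hat p-\bar p|_h\leq2D+4\pen_a(h_m)+2\rho+\delta .
\]
For any models $m_1\ni\hat p$ and $m_2\ni\bar p$ in $\cM$, the number $h'=h_{m_1}\wedge h_{m_2}\leq h$ satisfies
\[
\kappa_*\ninf{\hat p-\bar p}\leq|\hat p-\bar p|_{h'}\leq\frac h{h'}\,|\hat p-\bar p|_h .
\]
These models can be chosen so that $h'$ is arbitrarily close to $h$. Hence $\kappa_*\ninf{\hat p-\bar p}\leq|\hat p-\bar p|_h$. Conclude with $\ninf{\hat p-p\et}\leq\ninf{\hat p-\bar p}+D$ and take the infimum over $\bar p$ and $m$. \qed

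\end{document}
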